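\documentstyle[12pt]{article}
\newcommand{\real}{{\rm Re}\,}
\newcommand{\imag}{{\rm Im}\,}
\newcommand{\artanh}{{\rm artanh}}
\newcommand{\GeV}{{\rm\,GeV}}

\begin{document}
\thispagestyle{empty}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
{\Large\bf Gluon Polarization in \boldmath{$e^+e^-\rightarrow t\bar tG$}\\[.2cm]
to All Orders in \boldmath{$\alpha_s/v$}}
\end{center}
\vspace{1cm}

\begin{abstract}\noindent
We determine the energy spectrum and the polarization of the gluon in
$e^+e^-\rightarrow t\bar tG$ near threshold, with Coulomb exchange summed to
all orders in $\alpha_s/v$. The result is expressed by three form factors,
given as explicit one-dimensional integrals, and is matched to the known
$O(\alpha_s)$ formulas. All odd powers of $\alpha_s/v$ cancel in the linear
polarization in the event plane. They generate a circular polarization which
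is one power of $v$ larger than the tree-level one. For stable quarks the
linear polarization no longer vanishes at the hard end of the spectrum, and
at threshold it tends to a value below 100\% which we calculate. The emission
probability of soft gluons differs from the eikonal one by an elementary
factor, which is about $0.4$ for top pairs at $370\GeV$.
\end{abstract}

\newpage

\section{Introduction}
Gluon polarization in $e^+e^-$ annihilation was first calculated for massless
quarks~\cite{OOO}. Groote, K\"orner and Leyva included the quark mass and
found that gluons radiated from top pairs are almost fully polarized in the
event plane~\cite{GKL1}. They later added the circular polarization, the
orientation of the event and beam polarization~\cite{GKL2}. Gluon spin effects
have since become part of jet substructure studies and of parton showers with
massive quarks~\cite{showers}, and the spin state of the top pair in
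$t\bar tG$ events is under study as well~\cite{Aoude}. The next-to-leading
order three-jet calculations for massive quarks~\cite{NLO} sum over gluon
spins. To our knowledge the $O(\alpha_s)$ formulas of~\cite{GKL1,GKL2} are
still the best available for the polarization itself.

These formulas lose their validity when the quark velocity $v$ is small,
because each Coulomb exchange contributes a factor $\alpha_s/v$. At a
c.m.~energy some $20\GeV$ above threshold, as foreseen for a circular
$e^+e^-$ collider, this ratio is about $0.4$. The usual Sommerfeld
factor~\cite{FK} cannot be applied here. The pair is an attractive colour
singlet before the emission and a repulsive octet afterwards, and the
emission time has to be integrated over.

In this paper we carry out this integration and sum the terms
$\alpha_s(\alpha_s/v)^n$ for all $n$. We use the multipole expansion in the
form of potential NRQCD~\cite{pNRQCD,spinops}. The closest earlier
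applications are the inclusive ultrasoft correction to the threshold cross
section~\cite{BK}, radiative capture into bound states~\cite{HP}, and the
photon spectrum in bound state decays~\cite{MR}, where dipole amplitudes are
also computed from Coulomb Green functions. None of these gives the spectrum
or the polarization of a gluon accompanying an unbound pair. The $O(\alpha_s)$
spectrum near threshold was analysed in~\cite{DKS}.

As in~\cite{GKL1,GKL2} the quarks are treated as stable. Each quantity is
computed to its leading order in $v\sim\alpha_s$ at arbitrary $\alpha_s/v$.
We do not compute the corrections of relative order $\alpha_s$ that lack the
factor $1/v$.

\section{General formalism}
Let the gluon have energy $\omega$ and direction $\vec n$. Let $\vec p$ be
the quark momentum in the rest frame of the pair and $\theta$ its angle with
$\vec n$. The polarization vectors normal to and in the event plane are
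$\vec\epsilon_\perp=\vec n\times\vec p/|\vec n\times\vec p\,|$ and
$\vec\epsilon_\parallel=\vec\epsilon_\perp\times\vec n$. In terms of the
corresponding amplitudes the rate and the Stokes vector are, up to a common
factor,
\begin{equation}\label{stokes}
d\sigma,\ d\sigma^x\propto\sum\left(|M_\parallel|^2\pm|M_\perp|^2\right),
\qquad d\sigma^y+i\,d\sigma^z\propto2\sum M_\parallel^*M_\perp,
\end{equation}
summed over quark spins. We put $P^i=d\sigma^i/d\sigma$, so that $P^z$ is the
mean helicity, and we write $d\sigma=d\sigma^x+2d\sigma_\perp$.

The electroweak input is the following. An electron of helicity $\tau=\pm1$
moving along the unit vector $\vec b$ produces a boson with polarization
vector $\vec e$, where $\vec e\times\vec e^{\,*}=-i\tau\vec b$. The boson
couples to the quarks through $\gamma^\mu(c_V+c_A\gamma_5)$ with
\begin{equation}
c_V=-Q_f+(v_e-\tau a_e)v_f\chi_Z,\qquad c_A=-(v_e-\tau a_e)a_f\chi_Z .
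\end{equation}
The couplings and the $Z$ propagator factor $\chi_Z$ are those
of~\cite{GKL2}, and we neglect the $Z$ width. For longitudinal beam
polarizations $h^\mp$ we define
\begin{equation}
(g_V,\,g_A,\,g_{VA})=\sum_\tau{\textstyle\frac12}(1+\tau h^-)(1-\tau h^+)
\,(c_V^2,\ c_A^2,\ \tau c_Vc_A).
\end{equation}
For unpolarized beams $g_{V,A}=\frac12(g_{11}\pm g_{12})$ in the notation
of~\cite{GKL1}. For top quarks at $370\GeV$ one has $g_A/g_V=0.33$ and
$g_{VA}/g_V=0.57$.

With $x=2\omega/\sqrt{q^2}$, $\xi=4m^2/q^2$ and $v=\sqrt{1-\xi}$, the result
of~\cite{GKL1}, averaged over the orientation of the event, can be written as
\begin{eqnarray}
\frac{d\sigma_0^x}{dx}&=&\sigma_1\left[(2+\xi)g_V+2v^2g_A\right]
  \frac{1-x}x\left[(1+\beta^2)t_\ell-2\beta\right],\nonumber\\
\frac{d\sigma_{0\perp}}{dx}&=&\sigma_1x\left[g_V(t_\ell-\beta)
  +g_A\left((1+{\textstyle\frac12}\xi)t_\ell-\beta\right)\right].\label{tree}
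\end{eqnarray}
Here $\beta^2=1-\xi/(1-x)$ and $t_\ell=\ln[(1+\beta)/(1-\beta)]$. We have
fixed the normalization $\sigma_1=2\alpha^2\alpha_sN_CC_F/(3q^2)$ by the
eikonal limit.

We turn to the hadron dynamics for $v\ll1$. The available energy is
$E=k^2/m$ with $k=mv$, and energy conservation gives
\begin{equation}
p^2=k^2-m\omega=k^2(1-z),\qquad z=\omega/E=x/x_{\rm max}.
\end{equation}
The singlet and octet Hamiltonians are
\begin{equation}
H_s=\frac1m\left(\hat p^2-\frac{2\kappa_s}r\right),\quad
H_o=\frac1m\left(\hat p^2+\frac{2\kappa_o}r\right),\quad
\kappa_s=\frac{mC_F\alpha_s}2,\quad\kappa_o=\frac{m\alpha_s}{4N_C}.
\end{equation}
We shall need $\kappa=\kappa_s+\kappa_o=N_C^2\kappa_o$ and
\begin{equation}
\eta_s=\frac{\kappa_s}k,\qquad\eta_o=\frac{\kappa_o}p,\qquad
\Delta=\frac\kappa k=\frac{N_C\alpha_s}{4v}.
\end{equation}
Reducing the currents to two-component spinors, one finds that the boson
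creates a colour-singlet spin-triplet pair at $\vec r=0$, with spin vector
\begin{equation}\label{source}
\left(c_V\vec e+\frac im\,c_A\,\hat{\vec p}\times\vec e\right)|0\rangle .
\end{equation}
The transition to an octet with colour index $a$ is mediated
by~\cite{pNRQCD,spinops}
\begin{equation}\label{hint}
H_{\rm int}=-\frac{g_s}{\sqrt{2N_C}}\left(\vec r\cdot\vec E^a
  +\frac1{2m}(\vec\sigma_1-\vec\sigma_2)\cdot\vec B^a\right).
\end{equation}
This gauge invariant form includes emission from the exchanged Coulomb gluons
and from the covariant derivative in the axial current.

Eqs.~(\ref{source}) and~(\ref{hint}) suffice for the leading terms of both
amplitudes in Eq.~(\ref{stokes}). Since $r\sim1/(mv)$, the vector current
with the electric dipole dominates. The magnetic dipole and the axial current
are each suppressed by one power of $v$. The electric quadrupole and the
orbital magnetic moment couple to the total colour charge and do not act on a
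singlet. All other operators are suppressed by $v^2$ or are $O(\alpha_s)$
corrections to those retained. An $O(\alpha_s)$ correction to the dominant
term is as large as $M_\perp$, but it cannot contribute to $M_\perp$. Indeed,
a spin-independent interaction acting on the $S$-wave source gives an
amplitude which is even under reflection in the event plane, while
$\vec\epsilon_\perp$ is odd.

\section{Coulomb form factors}
Let $G=(H_s-E-i0)^{-1}$, and let $\langle f|$ be the outgoing octet state of
momentum $\vec p$. Its value at the origin is
$N_o=e^{-\pi\eta_o/2}\Gamma(1+i\eta_o)$. The three matrix elements that we
need are
\begin{eqnarray}
\langle f|G|0\rangle&=&-\frac{N_o}\omega F_M,\qquad
\langle f|r^iG|0\rangle\ =\ -\frac{2iN_o}{m\omega^2}\,p^iF_E,\nonumber\\
\langle f|r^iG\hat p^j|0\rangle&=&-\frac{iN_o}\omega
  \left(F_A\delta^{ij}+\frac{2p^ip^j}{m\omega}F_D\right),\label{me}
\end{eqnarray}
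with the form factors
\begin{eqnarray}
F_M&=&\int_0^1dh\,e^{i\Theta}\left(1+\frac{i\kappa_o}y\right),\nonumber\\
F_E&=&(1+i\eta_o)\int_0^1dh\,h\,e^{i\Theta}
  \left(2+\frac{i\kappa_o}y\right),\nonumber\\
F_A&=&\int_0^1dh\,e^{i\Theta}\left(1-\frac{i\kappa_s}y\right)
  \left(1+\frac{2i\kappa_o}{y+p}\right),\nonumber\\
F_D&=&(1+i\eta_o)(2+i\eta_o)\int_0^1dh\,h\,e^{i\Theta}
  \left(1-\frac{i\kappa_s}y\right).\label{ff}
\end{eqnarray}
In these integrals
\begin{equation}\label{theta}
y=\sqrt{p^2+\frac{m\omega}h}\ \ge k,\qquad
\Theta=\eta_s\ln\frac{y+k}{y-k}+\eta_o\ln\frac{y+p}{y-p}.
\end{equation}
The form factors depend only on $z$ and $\alpha_s/v$, and all of them equal
one at $\alpha_s=0$.

To derive Eqs.~(\ref{me}) we give $E$ a small imaginary part and put
$\gamma=\sqrt{-mE}$, so that $\real\gamma>0$ and $\gamma\to-ik$. The $S$-wave
Green function has the standard representation
\begin{equation}\label{green}
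G_0(r)=\langle\vec r\,|G|0\rangle=\frac m{4\pi}\int_\gamma^\infty
  d\lambda\,U(\lambda)e^{-\lambda r},\qquad
U=\left(\frac{\lambda+\gamma}{\lambda-\gamma}\right)^{\kappa_s/\gamma},
\end{equation}
where the path is the ray through $\gamma$. After one partial integration the
radial equation reduces to $U'/U=-2\kappa_s/(\lambda^2-\gamma^2)$, and
$U(\infty)=1$ gives the required singularity $m/(4\pi r)$.

For the $P$-wave we use the radial operators
$L_l=-\partial_r^2-(2/r)\partial_r+l(l+1)/r^2-2\kappa_s/r$. They satisfy
$L_1(\partial_r+\kappa_s)=(\partial_r+\kappa_s)L_0$. Hence
$(\partial_r+\kappa_s)G_0$ is the outgoing $l=1$ solution, and its $1/r^2$
singularity is the same as in the free case. This gives
\begin{equation}\label{pwave}
\langle\vec r\,|G\hat p^j|0\rangle
=-i\frac{r^j}r(\partial_r+\kappa_s)G_0
=\frac{im}{4\pi}\frac{r^j}r\int_\gamma^\infty d\lambda\,
  (\lambda-\kappa_s)U(\lambda)e^{-\lambda r}.
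\end{equation}

The final state is
$\langle f|\vec r\,\rangle=N_oe^{-i\vec p\cdot\vec r}\,
{}_1F_1(-i\eta_o;1;i(pr+\vec p\cdot\vec r\,))$. All space integrals follow
from a special case of Nordsieck's integral~\cite{Nordsieck},
\begin{equation}\label{nord}
\Phi=\int\frac{d^3r}r\,e^{i\vec Q\cdot\vec r-\lambda r}
  \langle f|\vec r\,\rangle=4\pi N_oA^{-1-i\eta_o}B^{i\eta_o},
\end{equation}
where $A=\lambda^2+(\vec Q-\vec p\,)^2$ and $B=(\lambda-ip)^2+\vec Q^2$. To
verify it, insert
${}_1F_1(a;1;\zeta)=\oint dt\,t^{a-1}(t-1)^{-a}e^{\zeta t}/(2\pi i)$. The
space integral then gives $4\pi/(A+t(B-A))$, and the $t$ integral is a single
residue.

At $\vec Q=0$ we have $\Phi=4\pi N_oV/D$ with $D=\lambda^2+p^2$ and
$V=[(\lambda-ip)/(\lambda+ip)]^{i\eta_o}$. The derivatives at this point are
\begin{eqnarray}
-\partial_\lambda\Phi&=&\frac{2(\lambda+\kappa_o)}D\,\Phi,\nonumber\\
i\partial_\lambda\partial_{Q_i}\Phi&=&-4i(1+i\eta_o)\,p^i\,
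  \frac{2\lambda+\kappa_o}{D^2}\,\Phi,\label{deriv}\\
-\partial_{Q_i}\partial_{Q_j}\Phi&=&\left[\frac{2\delta^{ij}}D
  \left(1+\frac{2\kappa_o}{\lambda-ip}\right)
  -4(1+i\eta_o)(2+i\eta_o)\frac{p^ip^j}{D^2}\right]\Phi.\nonumber
\end{eqnarray}
The first two lines are integrated with the weight of Eq.~(\ref{green}) and
the third with that of Eq.~(\ref{pwave}). We may now let $\gamma\to-ik$,
because the integrands fall off at least like $\lambda^{-3}$ and the points
$\pm ip$ are off the path for $p<k$. Putting $\lambda=-iy$ and
$h=-m\omega/D$ one has $UV=e^{i\Theta}$ and
\begin{equation}
\int_\gamma^\infty\frac{2\lambda\,d\lambda}{D^2}\,(\ldots)
=-\frac1{m\omega}\int_0^1dh\,(\ldots).
\end{equation}
The three lines of Eqs.~(\ref{deriv}) then give Eqs.~(\ref{me})
and~(\ref{ff}).

The integrals are of Appell type. Write $F_M=I_1$ and $F_E=(1+i\eta_o)I_2$,
and put $u=(y-k)/(y+k)$ and $\rho=(k-p)/(k+p)$. Then $U=u^{-i\eta_s}$ and
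\begin{equation}
h=\frac{(1-u)^2}{(1+\rho u)(1+u/\rho)},\qquad
V=\left(\frac{1+\rho u}{\rho+u}\right)^{i\eta_o}.
\end{equation}
Since $d\ln V/dh=i\kappa_o/(yh)$, one has $I_n=\int U\,d(h^nV)$. A partial
integration, continued from $\imag\eta_s>0$, leads to the Euler integral of
Appell's function $F_1$,
\begin{equation}
I_n=\frac{(2n)!\,\Gamma(1-i\eta_s)}{\rho^{i\eta_o}\,\Gamma(2n+1-i\eta_s)}
F_1\Big({-i\eta_s};\,n-i\eta_o,\,n+i\eta_o;\,2n+1-i\eta_s;\,
  -\rho,\,-\frac1\rho\Big).
\end{equation}

As a check, take equal potentials before and after the emission,
$\kappa_o=-\kappa_s$. Then $\langle f|(H_s-E)G|0\rangle=N_o$ requires
$F_M=1$ exactly. In this case the integrand of $F_M$ is the derivative of
$-(1-h)e^{i\Theta}$, and the integral is indeed one.

\section{Polarized and unpolarized rates}
The electric dipole leaves the pair in a spin triplet with spin vector
$\vec T$. The magnetic dipole turns it into a spin singlet with amplitude $S$.
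We insert $\vec E=-i\omega\vec\epsilon^{\,*}$ and $\vec B=\vec n\times\vec E$
into Eq.~(\ref{hint}). In units of $g_sN_o/(m\sqrt{2N_C})$ we obtain
\begin{eqnarray}
\vec T&=&\frac{2\,\vec\epsilon^{\,*}\!\cdot\vec p}\omega
  \left(c_VF_E\,\vec e+\frac im\,c_AF_D\,\vec p\times\vec e\right)
  +ic_AF_A\,\vec\epsilon^{\,*}\!\times\vec e,\nonumber\\
S&=&-ic_VF_M\,(\vec n\times\vec\epsilon^{\,*})\cdot\vec e.\label{amp}
\end{eqnarray}
The two amplitudes do not interfere in the sum over quark spins.

Averaging over the orientation of the event amounts to averaging over three
orthogonal vectors $\vec e$. The terms $|c_VF_M|^2+2|c_AF_A|^2$ then occur
equally for both gluon polarizations, and they make up all of
$d\sigma_\perp$. The difference $d\sigma^x$ is given by
$12p^2\sin^2\theta\,|c_VF_E|^2/\omega^2$, up to terms of relative order $v^2$
which contain $F_D$. The phase space of the pair is proportional to
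$\beta=p/m$, and that of the gluon is $\omega\,d\omega\,d\Omega/(16\pi^3)$.
Normalizing to the Born rate $2\pi\alpha^2N_Cv\,g_V/q^2$ we find
\begin{equation}\label{rates}
\frac{d\sigma^x}{dx}=8\sigma_1g_V\frac{\beta^3}xK_E,\qquad
\frac{d\sigma_\perp}{dx}=\sigma_1\beta x\,(g_VK_M+2g_AK_A),
\end{equation}
where
\begin{equation}
K_i=\frac{2\pi\eta_o}{e^{2\pi\eta_o}-1}\,|F_i|^2 .
\end{equation}
The linear polarization, to all orders in $\alpha_s/v$, is therefore
\begin{equation}\label{main}
P^x(x)=\left[1+\frac{v^2z^2}{4(1-z)}\,
  \frac{|F_M|^2+2(g_A/g_V)|F_A|^2}{|F_E|^2}\right]^{-1}.
\end{equation}

For $K_i=1$, Eqs.~(\ref{rates}) coincide with the threshold limit of
Eqs.~(\ref{tree}), since $t_\ell\to2\beta$ and
$(1+\beta^2)t_\ell-2\beta\to\frac83\beta^3$. This checks all three
coefficients. It also shows how to combine the two calculations:
\begin{eqnarray}
\frac{d\sigma^x}{dx}&=&K_E\frac{d\sigma^x_0}{dx},\nonumber\\
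\frac{d\sigma_\perp}{dx}&=&\sigma_1x\left[K_Mg_V(t_\ell-\beta)
  +K_Ag_A\left((1+{\textstyle\frac12}\xi)t_\ell-\beta\right)\right],
\label{matched}
\end{eqnarray}
with the $K_i$ evaluated at $z=x/x_{\rm max}$. These expressions are exact at
$O(\alpha_s)$ for all energies and contain the whole leading Coulomb series.

Two general properties follow from Eqs.~(\ref{ff}). First, the coupling
enters only through $i\kappa_s$ and $i\kappa_o$, so that
\begin{equation}\label{conj}
F_i(-\alpha_s)=F_i(\alpha_s)^* .
\end{equation}
Thus Eq.~(\ref{main}) is an even function of $\alpha_s/v$. In particular the
one-loop Coulomb singularity is the common factor $1-\pi\eta_o$ in all rates,
and it cancels in $P^x$.

Second, the form factors $F_M$ and $F_E$ obey simple bounds. From
Eq.~(\ref{theta}) one finds
\begin{equation}\label{dtheta}
h(1-h)\frac{d\Theta}{dh}=\frac{\kappa-\kappa_oh}y
  =\frac{\kappa_o(N_C^2-h)}y .
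\end{equation}
We use this to express $i\kappa_oe^{i\Theta}/y$ through $de^{i\Theta}/dh$ and
integrate by parts. The result is
\begin{equation}\label{measure}
I_n=\int_0^1e^{i\Theta}\,d\mu_n(h),\qquad
\mu_n(h)=\frac{(N_C^2-1)h^n}{N_C^2-h}.
\end{equation}
As $\mu_n$ rises from 0 to 1, $d\mu_n$ is a probability measure and
$|I_n|\le1$. Hence $K_M<1$, and
\begin{equation}\label{upper}
K_E\le(1+\eta_o^2)\frac{2\pi\eta_o}{e^{2\pi\eta_o}-1}<1,
\end{equation}
where the last step uses $e^X-1>X+X^3/6$. Although the Coulomb force enhances
the production of the pair, it lowers the leading gluon spectrum at every
gluon energy and for every value of $\alpha_s/v$.

For a lower bound we take $N_C=3$ and put $\ell=\ln[h/(1-h)]$.
Eq.~(\ref{dtheta}) gives $0<d\Theta/d\ell\le\Delta$. The inequality
$\cos\phi\ge1-\phi^2/2$, applied to $\phi=\Theta-\Theta|_{\ell=1}$, then gives
$|I_2|\ge1-\frac12\Delta^2\int(\ell-1)^2d\mu_2$. Now
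$\mu_2=\frac89\sum_{j\ge0}9^{-j}h^{2+j}$. Under the measure $d(h^{2+j})$ the
variable $\ell$ has variance $\psi'(2+j)+\psi'(1)\le\pi^2/3-1$. Its mean
$\psi(2+j)-\psi(1)$ lies between $1$ and $1+j/2$. Since
$\frac89\sum9^{-j}j^2=\frac5{32}$, the integral is at most
$\pi^2/3-1+\frac5{128}<\frac73$. Therefore
\begin{equation}\label{lower}
1-{\textstyle\frac76}\Delta^2\le|I_2|\le1\qquad(0<z\le1).
\end{equation}
In particular $F_E$ has no zero for $\alpha_s/v\le1.2$. We have not excluded
zeros at larger values. Near such a zero the neglected terms in $d\sigma^x$
would have to be restored.

The remaining Stokes components appear when the orientation of the event is
kept fixed. At order $v$ they come from the interference of the $F_E$ and
$F_A$ terms in $\vec T$. Using
$i\vec e^{\,*}\cdot(\vec\epsilon_\perp\times\vec e\,)
=\tau\,\vec b\cdot\vec\epsilon_\perp$ we obtain, for $\sin\theta\gg v$,
\begin{equation}\label{pyz}
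P^y+iP^z=\frac{g_{VA}}{g_V}\,\frac\omega{p\sin\theta}\,
  (\vec b\cdot\vec\epsilon_\perp)\,\frac{F_A}{F_E}.
\end{equation}
By Eq.~(\ref{conj}), $P^y$ is even and $P^z$ is odd in $\alpha_s/v$. At tree
level the circular polarization thus starts only at order $v^2$, whereas
rescattering produces it at order $v$. The effect is $T$-odd, like the event
handedness of~\cite{BDS}. It requires a flavour tag and drops out of the
azimuthal average taken in~\cite{GKL2}.

The first term of its series is elementary. Expanding Eqs.~(\ref{ff}) gives
\begin{equation}
\imag\frac{F_A}{F_E}=\int_0^1dh\left[(1-2h)\Theta-\frac{\kappa_s+\kappa_oh}y
  +\frac{2\kappa_o}{y+p}\right]-\eta_o+O\Big(\frac{\alpha_s^3}{v^3}\Big).
\end{equation}
We integrate the first term by parts with Eq.~(\ref{dtheta}). The remaining
integrals are $\int dh/y=J/k$ and $\int dh/(y+p)=1/(2k+2p)+J/(4k)$, where
\begin{equation}
J=\frac1{\zeta^2}-\frac{1-\zeta^2}{2\zeta^3}\ln\frac{1+\zeta}{1-\zeta},
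\qquad\zeta=\sqrt{1-z}.
\end{equation}
One finds
\begin{equation}\label{first}
\imag\frac{F_A}{F_E}=-\frac{\alpha_s}v\left[\Big(C_F+\frac1{8N_C}\Big)J
  +\frac1{4N_C\zeta(1+\zeta)}\right]+O\Big(\frac{\alpha_s^3}{v^3}\Big).
\end{equation}
As an example take $m=175\GeV$, $\sqrt{q^2}=370\GeV$ and $\alpha_s=0.13$, so
that $v=0.32$ and $\alpha_s/v=0.4$. For $z=\frac12$, $\theta=90^\circ$ and
unpolarized beams along $\vec\epsilon_\perp$, Eqs.~(\ref{pyz})
and~(\ref{first}) give $P^z\approx-6\%$.

\section{Limiting cases}
We begin with the soft end of the spectrum. For $z\to0$ at fixed $h$ one has
$y\to k$, $\eta_s+\eta_o\to\Delta$ and
$e^{i\Theta}\to(4h/z)^{i\Delta}(1-h)^{-i\eta_s}$. The integrands are bounded,
so the integrals tend to Beta functions:
\begin{equation}\label{soft}
F_M\to\left(\frac4z\right)^{i\Delta}
  \frac{\Gamma(1-i\eta_s)\Gamma(1+i\Delta)}{\Gamma(1+i\eta_o)},\qquad
\frac{F_E}{F_M}\to1+i\Delta,\qquad\frac{F_A}{F_M}\to1-i\eta_s .
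\end{equation}
It follows that
\begin{equation}\label{softrate}
K_E\to\frac{2\pi\eta_s}{1-e^{-2\pi\eta_s}}\,R(\Delta),\qquad
R(\Delta)=(1+\Delta^2)\,\frac{2\pi\Delta}{e^{2\pi\Delta}-1}.
\end{equation}
The first factor is the Sommerfeld factor of the non-radiative process. The
emission probability per event is therefore the eikonal one multiplied by
$R(\Delta)$. This factor is purely non-Abelian, since $\Delta$ measures the
difference of the two potentials. The soft gluon remains fully polarized, and
the limit is approached as
\begin{equation}\label{softpol}
1-P^x\to\frac{v^2z^2}4\,\frac{1+2(g_A/g_V)(1+\eta_s^2)}{1+\Delta^2}.
\end{equation}

The one-loop soft current for massive quarks~\cite{BCM} provides an
independent test. For a colour-singlet pair it equals the tree current times
\begin{equation}
-\frac{N_C\alpha_s}{4\pi}\left(\frac{c\mu^2}{\omega^2}\right)^\epsilon
\left[\frac1{\epsilon^2}+\sum_{n\ge-1}\epsilon^n
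  \left(R^{(n)}+i\pi I^{(n)}\right)\right],
\end{equation}
where $c>0$ does not depend on $\omega$. At small relative velocity $2v$ the
time-like functions of~\cite{BCM} behave as $R^{(-1)}=O(1)$,
$R^{(0)}\to\pi^2/(2v)$ and $I^{(-1)}\to-1/(2v)$. The $1/v$ terms are
therefore $-\pi\Delta/2-i\Delta\ln\omega$, plus an imaginary constant. On the
other hand, dividing our $N_oF_E$ by the non-radiative amplitude
$e^{\pi\eta_s/2}\Gamma(1-i\eta_s)$ gives
$e^{-\pi\Delta/2}\Gamma(2+i\Delta)(4/z)^{i\Delta}$. Both terms agree.

The following values at $z\to0$ result from Eqs.~(\ref{soft})--(\ref{softpol})
with $g_A/g_V=0.33$.
\begin{center}
\begin{tabular}{c|cccc}
$\alpha_s/v$&$K_E$&$R(\Delta)$&$(1-P^x)/(1-P^x)_{\rm tree}$
  &$\imag(F_A/F_E)$\\ \hline
0&1&1&1&0\\
0.4&0.76&0.37&0.94&$-0.52$\\
0.8&0.42&0.12&0.82&$-0.83$
\end{tabular}
\end{center}
In the $370\GeV$ example the soft rate lies a quarter below its tree-level
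value, while $1-P^x$ changes by only 6\% of itself.

Next we consider the hard end, $p\to0$. It was argued in~\cite{GKL1,GKL2}
that $P^x$ must vanish here because the event plane becomes undefined. This
argument requires the amplitude to be smooth at $\vec p=0$, which is not the
case for a long-range force. One has $p^2|F_E|^2\to\kappa_o^2|I_2|^2$, and
Eq.~(\ref{main}) gives
\begin{equation}\label{hard}
\lim_{x\to x_{\rm max}}P^x=\left[1+\frac{4N_C^2v^4}{\alpha_s^2}\,
  \frac{|F_M|^2+2(g_A/g_V)|F_A|^2}{|I_2|^2}\right]^{-1}_{z=1}.
\end{equation}
By Eq.~(\ref{lower}) this is strictly positive for $0<\alpha_s/v\le1.2$. The
tree-level zero is recovered only for $\alpha_s\to0$. The effect is confined
to $\eta_o$ of order one or larger, i.e.\ to $E-\omega$ below about
$m\alpha_s^2/(16N_C^2)$. For top quarks this window is about $20$~MeV wide
and is hidden by the width.

Finally we let $v\to0$ at fixed $\alpha_s$ and fixed $z>0$. In the variable
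$w=1/y\in(0,1/k)$ the phase has the derivative
\begin{equation}
\frac{d\Theta}{dw}=\frac{2\kappa_s}{1-k^2w^2}+\frac{2\kappa_o}{1-p^2w^2}
  \ \ge\ 2\kappa .
\end{equation}
There is no stationary point. The reciprocal of this derivative is smooth and
vanishes at $w=1/k$. Repeated partial integration therefore produces boundary
terms only at $w=0$, where $h\simeq m\omega w^2$, $\Theta\simeq2\kappa w$ and
$1/(y+p)\simeq w$. The leading terms follow from the rule
$\int dw\,w^ne^{2i\kappa w}\to n!\,(i/2\kappa)^{n+1}$. For $N_C=3$ they are
\begin{equation}
F_M\to-\frac49\frac{m\omega}{\kappa^2},\qquad
F_A\to-\frac{37}{54}\frac{m\omega}{\kappa^2},\qquad
F_E\to\frac43(1+i\eta_o)\left(\frac{m\omega}{\kappa^2}\right)^2 .
\end{equation}
With $p^2(1+\eta_o^2)\to\kappa_o^2$, Eq.~(\ref{main}) becomes
\begin{equation}\label{thr}
\frac1{P^x}-1\ \to\ \frac{81}{64}\,\alpha_s^2
  \left(1+\frac{1369}{288}\,\frac{g_A}{g_V}\right).
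\end{equation}
The dependence on the gluon energy has dropped out. The limit is uniform for
$z_c\le z\le1$, so it also holds for the average polarization above any fixed
cut $z_c>0$. The tree-level formula would give $P^x\to1$ for every $z<1$.
Eq.~(\ref{thr}) applies to a stable quark which is heavy enough that $\omega$
remains a perturbative scale. The rate itself is exponentially suppressed in
this limit by the octet repulsion.

\section{Summary and conclusions}
We have extended the $O(\alpha_s)$ gluon polarization of~\cite{GKL1,GKL2} to
all orders in $\alpha_s/v$. The linear polarization is given by
Eq.~(\ref{main}), the other two Stokes components by Eq.~(\ref{pyz}), and the
matched rates by Eqs.~(\ref{matched}). The results reproduce the threshold
limit of the tree-level rates and the Coulomb singularity of the one-loop
soft current.

The high linear polarization found at tree level survives the resummation,
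and it receives no correction of odd order in $\alpha_s/v$. The gluon
spectrum is reduced considerably, and the gluon acquires a circular
polarization of order $v$. The tree-level behaviour of $P^x$ at the hard end
and at threshold is replaced by Eqs.~(\ref{hard}) and~(\ref{thr}).

For top quarks the formulas describe radiation in the production stage with
$\omega$ and $E-\omega$ large compared to the top width. Softer gluons
interfere with radiation from the decay~\cite{DKOS}. Far above threshold,
where $\alpha_s/v$ is no longer enhanced, a gain in accuracy over
Eqs.~(\ref{tree}) still requires the full $O(\alpha_s^2)$ calculation with a
polarized gluon.

\end{document}
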